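\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Vertex-Counting Proof of Exact Phase Retrieval\\ via the Linear Program PhaseMax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
PhaseMax is a linear program that recovers a vector in $\R^n$ from $O(n)$
phaseless Gaussian measurements and a rough initial guess. Existing proofs of
this fact go through learning theory, sphere covering, or concentration of
measure. We give a proof that consists of one union bound over the possible
vertices of the feasible polytope. Such a point is determined by $n$ of the
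measurements, and if it could compete with the signal, then each remaining
measurement cuts it off with probability at least $1/4$. No concentration
inequality, net, or random matrix estimate is needed. The proof gives explicit
constants and allows the guess to depend on the measurements.
\end{abstract}

\section{Introduction}

In real phase retrieval, one observes $y_i = |\ip{a_i}{x_0}|$ for known vectors
$a_1, \ldots, a_m \in \R^n$ and wishes to find $x_0 \in \R^n$ up to sign. When
the $a_i$ are Gaussian, this can be done by a semidefinite program over
$n \times n$ matrices \cite{CSV} or by non-convex iterations \cite{CC}. Bahmani
and Romberg \cite{BR} and Goldstein and Studer \cite{GS} found that a linear
program in $\R^n$ suffices. Their method, PhaseMax, relaxes each equation to
$|\ip{a_i}{x}| \leq y_i$ and maximizes the inner product of $x$ with an anchor
vector $\phi$, which is a rough guess for $x_0$.

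There are several proofs that PhaseMax succeeds with $m = O(n)$. The one in
\cite{BR} uses the Vapnik--Chervonenkis uniform convergence theorem. The one in
\cite{GS} combines Schl\"afli's count of the regions of a hyperplane arrangement
with a reflection coupling and Hoeffding's inequality. It has better constants
than ours, but requires the anchor to be independent of the measurements. Hand
and Voroninski \cite{HV} gave an elementary proof without that restriction. It
rests on concentration of Gaussian singular values and on a uniform lower bound
for $\sum_i |\ip{a_i}{x_0}\ip{a_i}{h}|$, which they obtain from an explicit
integral, Bernstein's inequality, and an $\epsilon$-net. Later analyses, aimed
at more general or sharper results, use a theorem on random hyperplane
tessellations \cite{HVsparse}, the small-ball method \cite{BRanchored}, or
Gaussian comparison inequalities \cite{DTL}.

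In this note we prove the theorem of \cite{HV} without any of these tools. The
work in \cite{BR, HV} lies in controlling a continuum of directions at once. For
a linear program, it is enough to control the finitely many points that can be
vertices. Each of them is independent of all but $n$ of the measurements, so the
probability that it satisfies the other $m-n$ constraints is simply a product.

This way of taking a union bound is classical. It is the sample compression
argument of Littlestone and Warmuth \cite{LW, FW}, and it also appears in
Clarkson's work on random sampling in geometry \cite{Cl} and in the analysis of
random convex programs by Calafiore and Campi \cite{CaCa}. Our contribution is
to observe that it proves the PhaseMax theorem directly, an application we have
not seen elsewhere. The closest earlier proof for PhaseMax is that of \cite{BR},
which also starts from the fact that one measurement excludes a fixed competitor
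with constant probability.

\section{Main Result}

We show that, for a fixed signal, a single event of high probability makes
PhaseMax exact for every anchor near that signal.

\begin{theorem}\label{thm:main}
Let $x_0 \in \R^n$ be fixed, let $a_1, \ldots, a_m$ be independent
$\mathcal{N}(0, I_{n \times n})$ vectors, and set $y_i = |\ip{a_i}{x_0}|$.
Suppose $m \geq 30n$. With probability at least $1 - e^{-m/40}$, the following
holds for all $\phi \in \R^n$ with $\|\phi - x_0\|_2 < 0.7\|x_0\|_2$: the
program
\begin{equation}\label{eq:phasemax}
\begin{array}{ll}
\max & \ip{\phi}{x} \\
\textup{s.t.} & -y_i \leq \ip{a_i}{x} \leq y_i, \quad i = 1, \ldots, m,
\end{array}
\end{equation}
has $x_0$ as its unique solution.
\end{theorem}

This contains Theorem 1 of \cite{HV}, which has radius $0.6\|x_0\|_2$, assumes
$m \geq cn$, and gives probability $1 - 6e^{-\gamma m}$ for unspecified
universal constants $c$ and $\gamma$.

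Because the event does not depend on $\phi$, the anchor may be computed from the
same measurements. For example, one may use the truncated spectral initializer
of \cite{CC}, as described in \cite[Section 2]{HV}. The feasible set is
symmetric about the origin, so on the same event an anchor near $-x_0$ returns
$-x_0$.

\section{Proof}

We use two textbook facts about linear programming \cite[Chapter 2]{BT}. A
nonempty bounded polyhedron in $\R^n$ is the convex hull of its vertices, and at
each vertex some $n$ constraints with linearly independent normals hold with
equality.

Assume $x_0 \neq 0$, since otherwise there is no admissible $\phi$. Call a point
$x \neq x_0$ \emph{bad} if the angle between $x - x_0$ and $x_0$ is at most
$3\pi/4$. The only probability we need to estimate is that of a fixed bad point
satisfying one random constraint. Lemma \ref{lem:one} below bounds it by $3/4$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
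Almost surely, every $n$ of the $a_i$ are linearly independent, so the feasible
set $P$ of \eqref{eq:phasemax} is a bounded polyhedron containing $x_0$. It
suffices to show that $P$ has no bad vertex. Indeed, in that case every vertex
$v \neq x_0$ and every admissible $\phi$ satisfy
\begin{equation}\label{eq:loses}
\ip{\phi}{v - x_0} = \ip{x_0}{v - x_0} + \ip{\phi - x_0}{v - x_0}
\leq \Bigl(-\frac{1}{\sqrt2} + 0.7\Bigr)\|x_0\|_2 \|v - x_0\|_2 < 0,
\end{equation}
by Cauchy--Schwarz, as in \cite{HV}. Taking convex combinations of vertices
gives $\ip{\phi}{x - x_0} < 0$ for all $x \in P \setminus \{x_0\}$.

For each set $S \subseteq \{1, \ldots, m\}$ of size $n$ and each
$\sigma \in \{-1, 1\}^S$, let $v_{S,\sigma}$ be the solution of
\[
\ip{a_i}{v} = \sigma_i y_i, \quad i \in S.
\]
Every vertex of $P$ is one of these $2^n\binom{m}{n}$ points. Fix $S$ and
$\sigma$, and condition on $(a_i)_{i \in S}$. This determines $v_{S,\sigma}$,
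while the other $m - n$ measurement vectors remain independent standard
Gaussians. Hence, by Lemma \ref{lem:one},
\[
\PP\bigl(v_{S,\sigma} \text{ is bad and lies in } P\bigr) \leq (3/4)^{m-n}.
\]
By the union bound and the binomial theorem,
\[
\PP(P \text{ has a bad vertex})
\leq 2^n \binom{m}{n}\Bigl(\frac34\Bigr)^{m-n}
= 16^n \binom{m}{n}\Bigl(\frac18\Bigr)^{n}\Bigl(\frac34\Bigr)^{m-n}
\leq 16^n \Bigl(\frac78\Bigr)^{m}.
\]
Since $16 \leq e^3$, $7/8 \leq e^{-1/8}$ and $n \leq m/30$, the right side is at
most $e^{m/10 - m/8} = e^{-m/40}$.
\end{proof}

It remains to prove the lemma. It follows from the classical formula for the
probability that a random hyperplane separates two vectors, whose proof we
include.

\begin{lemma}\label{lem:one}
If $x$ is a fixed bad point and $a \sim \mathcal{N}(0, I_{n \times n})$, then
$\PP\bigl(|\ip{a}{x}| \leq |\ip{a}{x_0}|\bigr) \leq 3/4$.
\end{lemma}

\begin{proof}
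Let $\theta \leq 3\pi/4$ be the angle between $x_0$ and $h = x - x_0$. Whenever
$\ip{a}{x_0}\ip{a}{h} > 0$, we have
$|\ip{a}{x}| = |\ip{a}{x_0}| + |\ip{a}{h}| > |\ip{a}{x_0}|$. If $\theta = 0$,
this happens almost surely. Otherwise $x_0$ and $h$ span a plane, and the
projection of $a$ onto that plane has a uniformly distributed direction. The
directions for which $\ip{a}{x_0}\ip{a}{h} > 0$ form two arcs of the unit
circle, each of length $\pi - \theta$. They have total probability
$1 - \theta/\pi \geq 1/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
S.~Bahmani and J.~Romberg.
Phase retrieval meets statistical learning theory: A flexible convex relaxation.
arXiv:1610.04210, 2016.

\bibitem{BRanchored}
S.~Bahmani and J.~Romberg.
Solving equations of random convex functions via anchored regression.
arXiv:1702.05327, 2017.

\bibitem{BT}
D.~Bertsimas and J.~N. Tsitsiklis.
\emph{Introduction to Linear Optimization}.
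Athena Scientific, 1997.

\bibitem{CaCa}
G.~C. Calafiore and M.~C. Campi.
The scenario approach to robust control design.
\emph{IEEE Trans. Automat. Control}, 51(5):742--753, 2006.

\bibitem{CSV}
E.~J. Cand\`es, T.~Strohmer, and V.~Voroninski.
PhaseLift: Exact and stable signal recovery from magnitude measurements via
convex programming.
\emph{Comm. Pure Appl. Math.}, 66(8):1241--1274, 2013.

\bibitem{CC}
Y.~Chen and E.~J. Cand\`es.
Solving random quadratic systems of equations is nearly as easy as solving
linear systems.
\emph{Comm. Pure Appl. Math.}, 70(5):822--883, 2017.

\bibitem{Cl}
K.~L. Clarkson.
New applications of random sampling in computational geometry.
\emph{Discrete Comput. Geom.}, 2:195--222, 1987.

\bibitem{DTL}
O.~Dhifallah, C.~Thrampoulidis, and Y.~M. Lu.
Phase retrieval via polytope optimization: Geometry, phase transitions, and new
algorithms.
arXiv:1805.09555, 2018.

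\bibitem{FW}
S.~Floyd and M.~Warmuth.
Sample compression, learnability, and the Vapnik--Chervonenkis dimension.
\emph{Machine Learning}, 21(3):269--304, 1995.

\bibitem{GS}
T.~Goldstein and C.~Studer.
PhaseMax: Convex phase retrieval via basis pursuit.
arXiv:1610.07531, 2016.

\bibitem{HV}
P.~Hand and V.~Voroninski.
An elementary proof of convex phase retrieval in the natural parameter space via
the linear program PhaseMax.
arXiv:1611.03935, 2016.

\bibitem{HVsparse}
P.~Hand and V.~Voroninski.
Compressed sensing from phaseless Gaussian measurements via linear programming
in the natural parameter space.
arXiv:1611.05985, 2016.

\bibitem{LW}
N.~Littlestone and M.~Warmuth.
Relating data compression and learnability.
Unpublished manuscript, University of California, Santa Cruz, 1986.

\end{thebibliography}

\end{document}
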